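\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Rep}{Rep}
\renewcommand{\Vec}{\operatorname{Vec}}

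\begin{document}

\title{Braided equivalences between representation categories
of quantum doubles of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We factor every braided equivalence between the representation categories of
the Drinfeld doubles of two finite groups into four elementary pieces: two
tensor equivalences between representation categories of groups, a twist by a
$2$-cocycle, and the dualization of an abelian semidirect factor. This
classifies finite groups up to categorical Morita equivalence. It also settles
the question of Lentner and Priel on generators of the Brauer--Picard group of
a finite group $G$. Their three families generate it when $G$ is categorically
rigid, and it is their ordered product when $G$ has abelian Sylow
$2$-subgroups. In general they generate a subgroup whose index can be
arbitrarily large.
\end{abstract}

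\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a finite group and let $\Z(G)$ be the representation category of its
Drinfeld double $D(G)$. By \cite{ENO1}, the group of braided autoequivalences
of $\Z(G)$ is the Brauer--Picard group of $\Vec_G$ and of $\Rep(G)$. We denote
it by $\BrPic(G)$. It governs the graded extensions of these two categories,
and it is the symmetry group of the Dijkgraaf--Witten theory with gauge group
$G$.

Three families of elements of $\BrPic(G)$ are known. Tensor autoequivalences of
$\Rep(G)$ give one, and tensor autoequivalences of $\Vec_G$ give another. The
third consists of the \emph{partial dualizations} \cite{BLS}, or partial
electric-magnetic dualities, which replace the abelian factor $U$ of a
semidirect product $G=U\rtimes K$ by its character group. Lentner and Priel
\cite{LP1, LP2} asked, for groups and more generally for finite-dimensional
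Hopf algebras, whether these families generate the Brauer--Picard group. They
also asked whether it decomposes as an ordered product of them, in analogy with
the Bruhat decomposition.

For abelian $G$, generation was proved by Fuchs, Priel, Schweigert, and
Valentino \cite{FPSV}. For arbitrary $G$, Lentner and Priel \cite{LP1}
decomposed those autoequivalences that satisfy an additional cohomological
condition, called laziness. Davydov \cite{Da} parametrized $\BrPic(G)$ as a
set, and Nikshych and Riepel \cite{NR} and Marshall and Nikshych \cite{MN}
computed it for several families of groups. To our knowledge the question for
general $G$ has remained open. The purpose of this paper is to answer it.

Our method comes from the description of the fusion subcategories of $\Z(G)$ by
Naidu, Nikshych, and Witherspoon \cite{NNW}, which extends \cite{NN}. There a
subcategory is recovered from its support, the support of its centralizer, and
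an invariant bicharacter pairing the two. Those authors also point out that
autoequivalences can be studied through their action on such data. We apply
this to the image of $\Rep(G')$ under an equivalence $\Z(G')\to\Z(G)$, which
gives a bicharacter on an abelian normal subgroup $N$ of $G$. The image of the
group algebra of $G'$ gives a second bicharacter. Comparing the two produces an
endomorphism of $N$, and its Fitting decomposition singles out the part of $N$
that is dualized. Fitting's lemma was used earlier for Hopf automorphisms of
$D(G)$ in \cite{Ke, KS}, on which the lazy case rests.

\subsection{Main results}

We work over an algebraically closed field $k$ of characteristic zero. All
groups are finite, cocycles are normalized and take values in $k^\times$, and
tensor functors are considered up to isomorphism. For an abelian group $U$ we
write $\wh U=\Hom(U,k^\times)$. The notation $U\rtimes K$ always implies that
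$U$ is abelian.

A braided equivalence $\Z(G')\to\Z(G)$ is \emph{of type E} if it is induced by a
tensor equivalence $\Rep(G')\to\Rep(G)$. A $2$-cocycle $\psi$ on $G$ induces an
autoequivalence $b_\psi$ of $\Z(G)$. The partial dualization is a braided
equivalence $r_{U,K}:\Z(\wh U\rtimes K)\to\Z(U\rtimes K)$; see
Definition~\ref{def:r}.

\begin{theorem}\label{thm1}
Every braided equivalence $\Z(G')\to\Z(G)$ is a composition
\[
\Z(G')\xrightarrow{\ e'\ }\Z(\wh U\rtimes K)\xrightarrow{\ r_{U,K}\ }
\Z(U\rtimes K)\xrightarrow{\ b_\psi\ }\Z(U\rtimes K)\xrightarrow{\ e\ }\Z(G)
\]
for some group $K$, some $K$-module $U$, some $2$-cocycle $\psi$ inflated from
$K$, and some equivalences $e,e'$ of type E.
\end{theorem}

Two groups are \emph{Morita equivalent} if $\Z(G)$ and $\Z(G')$ are braided
equivalent; by \cite{ENO2} this is Morita equivalence of $\Vec_G$ and
$\Vec_{G'}$. Cohomological criteria for this relation were given in
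\cite{Na, NN, U}. Following \cite{EG}, two groups are \emph{isocategorical} if
their representation categories are tensor equivalent, and $G$ is
\emph{categorically rigid} if every group isocategorical to $G$ is isomorphic
to $G$. The next result says that two familiar constructions account for all
Morita equivalences of groups.

\begin{theorem}\label{thm2}
Groups $G$ and $G'$ are Morita equivalent if and only if they are
isocategorical to $U\rtimes K$ and $\wh U\rtimes K$, respectively, for some $K$
and $U$. If $G$ has abelian Sylow $2$-subgroups, then ``isocategorical'' may be
replaced by ``isomorphic''.
\end{theorem}

Let $\E(G)\subseteq\BrPic(G)$ be the subgroup of autoequivalences of type E, and
let $\B(G)$ be the subgroup of all $b_\psi$. Automorphisms of $G$ give elements
of $\E(G)$, and together with $\B(G)$ they generate the subgroup induced from
$\Vec_G$. Let $\R(G)$ be the set of all compositions $r_{U,K}\circ f_*$, where
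$G=U\rtimes K$ and $f_*$ is induced by a group isomorphism
$f:G\to\wh U\rtimes K$. We allow every such $f$, and not only those that come
from an isomorphism of $K$-modules $U\cong\wh U$.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(i)] If $G$ is categorically rigid, then
$\BrPic(G)=\E(G)\,\B(G)\,\R(G)\,\E(G)$.
\item[(ii)] If $G$ has abelian Sylow $2$-subgroups, in particular if $|G|$ is
odd, then
\[
\BrPic(G)=\R(G)\,\B(G)\,\E(G).
\]
\end{enumerate}
\end{theorem}

In case (ii) we also obtain a formula for the order of $\BrPic(G)$. Without any
hypothesis on $G$, the question of Lentner and Priel has a negative answer.

\begin{theorem}\label{thm4}
For every $m\geq1$ there is a group $G$ such that the subgroup of $\BrPic(G)$
generated by $\E(G)$, $\B(G)$, and $\R(G)$ has index at least $\binom{2m}{m}$.
\end{theorem}

Thus the three families always generate the groupoid of Morita equivalences,
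but a factorization of an autoequivalence of $\Z(G)$ may have to pass through a
group that is not isomorphic to $G$.

\subsection{Organization of the paper}
Section 2 recalls the Lagrangian subcategories and Lagrangian algebras of
$\Z(G)$. Section 3 studies transversal pairs of these and contains the Fitting
decomposition. Section 4 proves Theorem~\ref{thm1}, the first statement of
Theorem~\ref{thm2}, and Theorem~\ref{thm3}(i). Section 5 treats groups with
abelian Sylow $2$-subgroups and completes the proofs of Theorems~\ref{thm2}
and~\ref{thm3}. Theorem~\ref{thm4} is proved in Section 6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Fusion subcategories of $\Z(G)$}

We regard an object of $\Z(G)$ as an equivariant vector bundle on $G$, that is,
a $G$-module $X=\bigoplus_{a\in G}X_a$ with $gX_a=X_{gag^{-1}}$. The braiding
sends $v\ot w$ to $aw\ot v$ for $v\in X_a$. Forgetting the grading identifies
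$\Z(G)$ with the center of $\Rep(G)$, and forgetting the action identifies it
with the center of $\Vec_G$. The bundles supported at the identity form a copy
of $\Rep(G)$.

A fusion subcategory of $\Z(G)$ is \emph{Lagrangian} if it is braided equivalent
to $\Rep(H)$ for a group $H$ of order $|G|$. The symmetric category $\Rep(H)$
determines $H$ up to isomorphism \cite{De}.

\begin{theorem}[{\cite[Theorem 1.1, Remark 3.8, Proposition 4.3]{NNW}}]
\label{NNW}
The fusion subcategories of $\Z(G)$ are the categories $\S(K,H,B)$, where $K$
and $H$ are commuting normal subgroups and $B:K\times H\to k^\times$ is a
$G$-invariant bicharacter. Here $\S(K,H,B)$ consists of the bundles supported
on $K$ in which $h\in H$ acts on the fiber over $a$ by the scalar $B(a,h)$. It
meets $\Rep(G)$ in $\Rep(G/H)$. It is Lagrangian if and only if $K=H$ and $B$
is alternating.
\end{theorem}

We write $\L(N,B)=\S(N,N,B)$ for the Lagrangian subcategory attached to an
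abelian normal subgroup $N$ and an invariant alternating bicharacter $B$ on
$N$. For the trivial subgroup it is $\Rep(G)$. The radical of an alternating
bicharacter $B$ is denoted by $\Rad(B)$.

\subsection{Lagrangian algebras in $\Z(G)$}\label{sec:algebras}

Let $\psi$ be a $2$-cocycle on a subgroup $K$, and let $k_\psi[K]$ be the
twisted group algebra, with basis $\{u_x\}_{x\in K}$ and product
$u_xu_y=\psi(x,y)u_{xy}$. For commuting $x,y\in K$ put
\[
\Alt\psi(x,y)=\frac{\psi(y,x)}{\psi(x,y)},\qquad\text{so that}\qquad
u_yu_xu_y^{-1}=\Alt\psi(x,y)\,u_x .
\]
The function $\Alt\psi$ is invariant under conjugation by $K$, and it restricts
to an alternating bicharacter on every abelian subgroup. On an abelian group,
$\Alt\psi$ determines the cohomology class of $\psi$, and every alternating
bicharacter equals $\Alt\gamma$ for some bicharacter $\gamma$.

A \emph{Lagrangian algebra} in $\Z(G)$ is a connected commutative separable
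algebra of dimension $|G|$. By \cite{Da} (see also \cite{O, DMNO}), every
Lagrangian algebra is isomorphic to one of the algebras
\[
A(K,\psi)=kG\ot_{kK}k_\psi[K].
\]
Here $g\in K$ acts on $k_\psi[K]$ by conjugation with $u_g$, and for $g\in G$
the element $g\ot u_x$ has degree $gxg^{-1}$. We put $A_G=A(G,1)$.

For a Lagrangian algebra $A$, the $A$-modules form a fusion category $\C_A$ of
dimension $|G|$. The free module functor $F_A:\Z(G)\to\C_A$ lifts to a braided
equivalence from $\Z(G)$ to the center of $\C_A$, and its right adjoint sends
$\be$ to $A$ \cite[Sections 3 and 4]{DMNO}. For $A=A_G$, it is the functor
$\Z(G)\to\Rep(G)$ that forgets the grading.

\subsection{Equivalences induced by tensor equivalences}

The following fact is well known; cf.\ \cite{NR, MN}.

\begin{lemma}\label{typeE}
A braided equivalence $\alpha:\Z(G')\to\Z(G)$ is of type E if and only if
$\alpha(A_{G'})\cong A_G$ as algebras.
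\end{lemma}
\begin{proof}
An equivalence of type E commutes with the forgetful functors and hence with
their adjoints, so it sends $A_{G'}$ to $A_G$. Conversely, an isomorphism
$\alpha(A_{G'})\cong A_G$ gives a tensor equivalence between the categories of
modules, which are $\Rep(G')$ and $\Rep(G)$. It is compatible with the free
module functors and their central structures, so it induces $\alpha$.
\end{proof}

Let $\psi$ be a $2$-cocycle on $G$. The autoequivalence $b_\psi$ is induced by
the identity functor of $\Vec_G$ with tensor structure $\psi$. It keeps the
grading of a bundle and multiplies the action of $g$ on the fiber over $a$ by
$\psi(g,a)/\psi(gag^{-1},g)$. It is the identity on $\Rep(G)$, and
\begin{equation}\label{bpsi}
b_\psi(A(K,1))\cong A(K,\psi|_K).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transversal pairs in the quantum double of a finite group}

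\subsection{A criterion for transversality}

Let $\L$ be a Lagrangian subcategory and $A$ a Lagrangian algebra. Let
$\ell(\L,A)$ be the dimension of the largest subobject of $A$ that lies in
$\L$. We call $\L$ and $A$ \emph{transversal} if $\ell(\L,A)=1$, that is, if
this subobject is $\be$. Braided equivalences preserve $\ell$.

The next formula is a form of Ostrik's computation of ranks of module
categories \cite{O}.

\begin{lemma}\label{ell}
Let $D=N\cap K$ and $\beta=\Alt\psi|_{D\times D}$. Then
\[
\ell\big(\L(N,B),A(K,\psi)\big)=
[G:NK]\cdot\big|\Rad\big(B|_{D\times D}\,\beta^{-1}\big)\big|.
\]
In particular, $\L(N,B)$ and $A(K,\psi)$ are transversal if and only if $G=NK$
and $B\beta^{-1}$ is nondegenerate on $D$.
\end{lemma}
\begin{proof}
By Theorem~\ref{NNW}, the largest subobject of a bundle $X$ lying in $\L(N,B)$
is
\[
\bigoplus_{a\in N}\{v\in X_a\mid hv=B(a,h)v\text{ for all }h\in N\}.
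\]
Take $X=A(K,\psi)$, and let $Y$ be the span of the elements $n\ot u_x$ with
$n\in N$ and $x\in D$. The part of $X$ supported on $N$ is the direct sum of the
$N$-stable graded subspaces $gY$, where $g$ runs through representatives of
$G/NK$. Since $B$ is $G$-invariant, all these subspaces contribute equally.

The space $Y$ is supported on $D$, and $Y_x$ is the $N$-module induced from the
character $\beta(x,\cdot)$ of $D$. It contains the character $B(x,\cdot)$ once
if $B(x,\cdot)|_D=\beta(x,\cdot)$, and does not contain it otherwise.
\end{proof}

\begin{corollary}\label{standard}
\begin{enumerate}
\item[(i)] We have $\ell(\Rep(G),A(K,\psi))=[G:K]$. The Lagrangian algebras
transversal to $\Rep(G)$ are the algebras $b_\psi(A_G)$.
\item[(ii)] The subcategory $\L(N,B)$ is transversal to $A_G$ if and only if
$B$ is nondegenerate.
\end{enumerate}
\end{corollary}
\begin{proof}
This follows from Lemma~\ref{ell} and \eqref{bpsi}.
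\end{proof}

\subsection{Construction of an equivalence from a transversal pair}

\begin{proposition}\label{construct}
Let $\L$ and $A$ be transversal in $\Z(G)$, and let $j:\Rep(H)\to\L$ be a
braided equivalence. Then $F_A|_\L:\L\to\C_A$ is a tensor equivalence, and $j$
extends to a unique braided equivalence $\Z(H)\to\Z(G)$ that sends $A_H$ to
$A$. If $A=A_G$, this equivalence is of type E.
\end{proposition}
\begin{proof}
For $X,Y\in\L$, transversality gives
\[
\Hom(F_AX,F_AY)\cong\Hom(Y^*\ot X,A)\cong\Hom(Y^*\ot X,\be)\cong\Hom(X,Y).
\]
So $F_A|_\L$ is fully faithful. Both $\L$ and $\C_A$ have dimension $|G|$, so
it is an equivalence.

The tensor equivalence $F_Aj:\Rep(H)\to\C_A$ induces a braided equivalence from
$\Z(H)$ to the center of $\C_A$, which is $\Z(G)$. This equivalence sends $A_H$
to $A$. It sends $X\in\Rep(H)$ to $F_Aj(X)$, with the half-braiding obtained by
applying $F_A$ to the braiding of $\L$. That object is $j(X)$.

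Two extensions differ by an autoequivalence of $\Z(H)$ that fixes $A_H$ and is
trivial on $\Rep(H)$. It is trivial by Lemma~\ref{typeE}. The last statement
also follows from Lemma~\ref{typeE}.
\end{proof}

Suppose that $G=U\rtimes K$. The category $\L(U,1)$ consists of the
$K$-equivariant bundles on $U$, and its braiding is the flip. Let $\chi\in\wh U$
act on the fiber over $u$ by $\chi(u)$. This identifies $\L(U,1)$ with
$\Rep(\wh U\rtimes K)$ as a symmetric category. By Lemma~\ref{ell}, $\L(U,1)$ is
transversal to $A(K,1)$.

\begin{definition}\label{def:r}
The \emph{partial dualization} $r_{U,K}:\Z(\wh U\rtimes K)\to\Z(U\rtimes K)$ is
the braided equivalence that extends this identification and sends
$A_{\wh U\rtimes K}$ to $A(K,1)$.
\end{definition}

\begin{remark}\label{rem:r}
\begin{enumerate}
\item[(i)] The functor $r_{U,K}$ is the identity on $\Rep(K)$, which is
embedded in both categories by inflation.
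\item[(ii)] It is the equivalence of \cite{BLS, LP2} that exchanges the action
and the coaction of $U$. By Proposition~\ref{construct}, the images of
$\Rep(\wh U\rtimes K)$ and $A_{\wh U\rtimes K}$ determine it up to an
automorphism of $\wh U\rtimes K$. Sign conventions therefore do not affect the
set $\R(G)$.
\end{enumerate}
\end{remark}

\subsection{The Fitting decomposition determined by a transversal pair}

\begin{proposition}\label{fitting}
Suppose that $\L(N,B)$ and $A(K,\psi)$ are transversal. Then $N=N_1\times U$ for
normal subgroups $N_1,U$ of $G$ with the following properties.
\begin{enumerate}
\item[(i)] $N_1\subseteq K$, $G=UK$, and $B$ is nondegenerate on $N_1$.
\item[(ii)] The subgroup $U_0=U\cap K$ is normal in $G$, and the restriction of
$\Alt\psi$ to $U_0$ is $G$-invariant and nondegenerate.
\item[(iii)] $\Alt\psi(x,y)=1$ for all $x\in N_1$ and $y\in U_0$.
\end{enumerate}
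\end{proposition}
\begin{proof}
Let $D=N\cap K$ and $\beta=\Alt\psi|_{D\times D}$. By Lemma~\ref{ell}, $G=NK$
and $\sigma=B\beta^{-1}$ is nondegenerate on $D$. The group $K$ preserves $D$
and $\beta$, and $N$ centralizes $D$. Hence $D$ is normal in $G$, and $\beta$
and $\sigma$ are $G$-invariant.

For $x\in N$ define $Tx\in D$ by
\[
\sigma(Tx,y)=B(x,y)\qquad\text{for all }y\in D.
\]
Then $T$ is a $G$-equivariant endomorphism of $N$. Since $B$ and $\sigma$ are
alternating, for $x,y\in D$ we have
\begin{equation}\label{adjoint}
\sigma(Tx,y)=B(y,x)^{-1}=\sigma(Ty,x)^{-1}=\sigma(x,Ty).
\end{equation}
We also have
\begin{equation}\label{beta}
\beta(x,y)=\sigma\big((Tx)x^{-1},y\big).
\end{equation}

Choose $s$ large, and put $N_1=T^s(N)$ and $U=\ker T^s$. These subgroups are
normal in $G$. By Fitting's lemma, $N=N_1\times U$ and $T$ is bijective on
$N_1$. Since $N_1\subseteq T(N)\subseteq D\subseteq K$, we get $G=UK$ and
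$D=N_1\times U_0$. The subgroup $U_0=U\cap D$ is normal in $G$ and stable under
$T$.

Let $x\in N_1$ and $y\in U_0$, and write $x=T^sx'$ with $x'\in N_1$. By
\eqref{adjoint}, $\sigma(x,y)=\sigma(x',T^sy)=1$. So $N_1$ and $U_0$ are
orthogonal for $\sigma$, and $\sigma$ is nondegenerate on each of them. As $T$
is bijective on $N_1$, the bicharacter $B=\sigma(T\cdot,\cdot)$ is
nondegenerate on $N_1$. This proves (i).

The endomorphism $T$ is nilpotent on $U_0$, so $x\mapsto(Tx)x^{-1}$ is an
automorphism of $U_0$. Now (ii) follows from \eqref{beta}. The same map
preserves $N_1$, so \eqref{beta} also gives (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Factorization of braided equivalences}

If the subgroup $U_0$ of Proposition~\ref{fitting} is trivial, then $G$ is a
semidirect product. We show that this can be arranged by passing to an
isocategorical group.

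\begin{lemma}\label{maximal}
Let $A=A(K,\psi)$ be transversal to some Lagrangian subcategory of $\Z(G)$.
Suppose that $\ell(\L,A)\leq\ell(\Rep(G),A)$ for every Lagrangian subcategory
$\L$ transversal to $A_G$. Then $G=U\rtimes K$ for an abelian normal subgroup
$U$.
\end{lemma}
\begin{proof}
Take $U$ and $U_0$ from Proposition~\ref{fitting}, and let $\beta$ be the
restriction of $\Alt\psi$ to $U_0$. By part (ii) of that proposition and
Corollary~\ref{standard}(ii), $\L(U_0,\beta)$ is a Lagrangian subcategory
transversal to $A_G$. By Lemma~\ref{ell},
\[
\ell(\L(U_0,\beta),A)=[G:K]\,|U_0|=\ell(\Rep(G),A)\,|U_0|.
\]
So $U\cap K=U_0$ is trivial. Since $G=UK$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\alpha:\Z(G')\to\Z(G)$ be a braided equivalence. Among the Lagrangian
subcategories transversal to $A_G$, choose $\L$ so that
$\ell(\L,\alpha(A_{G'}))$ is as large as possible. By
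Proposition~\ref{construct}, there are a group $H$ and an equivalence
$e:\Z(H)\to\Z(G)$ of type E with $e(\Rep(H))=\L$.

Write $e^{-1}\alpha(A_{G'})\cong A(K,\psi)$ with $K\subseteq H$. This algebra is
transversal to $e^{-1}\alpha(\Rep(G'))$. Since $e(A_H)\cong A_G$, the choice of
$\L$ shows that Lemma~\ref{maximal} applies to $H$. Hence $H=U\rtimes K$.

Inflate $\psi$ to $H$. By \eqref{bpsi} and Definition~\ref{def:r},
\[
e^{-1}\alpha(A_{G'})\cong b_\psi(A(K,1))\cong
b_\psi\,r_{U,K}(A_{\wh U\rtimes K}).
\]
By Lemma~\ref{typeE}, the equivalence
$e'=r_{U,K}^{-1}\,b_\psi^{-1}\,e^{-1}\alpha$ is of type E.
\end{proof}

\begin{corollary}
The first statement of Theorem~\ref{thm2} and Theorem~\ref{thm3}(i) hold.
\end{corollary}
\begin{proof}
If $G$ and $G'$ are Morita equivalent, then $e$ and $e'$ in Theorem~\ref{thm1}
show that they are isocategorical to $U\rtimes K$ and $\wh U\rtimes K$.
Conversely, isocategorical groups are Morita equivalent, and so are these two
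semidirect products.

Now let $G'=G$ be categorically rigid. Then both semidirect products are
isomorphic to $G$. Identify $U\rtimes K$ with $G$, and choose an isomorphism
$f:G\to\wh U\rtimes K$. Then
\[
\alpha=e\circ b_\psi\circ(r_{U,K}f_*)\circ(f_*^{-1}e')
\in\E(G)\,\B(G)\,\R(G)\,\E(G).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Brauer--Picard group when the Sylow $2$-subgroups are abelian}

Throughout this section $G$ has abelian Sylow $2$-subgroups.

\subsection{Invariant bicharacters and complements}

\begin{lemma}\label{gamma}
Every $G$-invariant alternating bicharacter $\beta$ on an abelian normal
subgroup $N$ equals $\Alt\gamma$ for some $G$-invariant bicharacter $\gamma$ on
$N$.
\end{lemma}
\begin{proof}
We may treat the odd part and the $2$-part of $N$ separately. If $|N|$ is odd,
let $\gamma$ be the unique bicharacter with $\gamma^2=\beta^{-1}$.

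If $N$ is a $2$-group, then it is centralized by a Sylow $2$-subgroup, so
$t=[G:C_G(N)]$ is odd. Choose any bicharacter $\gamma_0$ with
$\Alt\gamma_0=\beta$, and let $\gamma_1$ be the product of its $t$ translates
under $G/C_G(N)$. Then $\gamma_1$ is invariant and $\Alt\gamma_1=\beta^t$. The
bicharacters on $N$ form a $2$-group, so $\gamma_1$ has a unique $t$th root
$\gamma$. It has the required properties.
\end{proof}

The next lemma is essentially contained in \cite{EG}.

\begin{lemma}\label{rigid}
The group $G$ is categorically rigid.
\end{lemma}
\begin{proof}
Let $e:\Z(H)\to\Z(G)$ be of type E. The Lagrangian subcategory
$e(\Rep(H))=\L(N,B)$ is transversal to $A_G$. By Proposition~\ref{construct},
forgetting the grading is a tensor equivalence $\L(N,B)\to\Rep(G)$.

Write $B=\Alt\gamma$ with $\gamma$ invariant. Give the forgetful functor a new
tensor structure, namely multiplication by $\gamma(x,y)^{-1}$ on $X_x\ot Y_y$.
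On this subspace the braiding is $B(y,x)$ times the flip, and
$B(y,x)\gamma(x,y)^{-1}=\gamma(y,x)^{-1}$. So the new tensor functor is
braided. Hence $\Rep(H)\cong\Rep(G)$ as symmetric categories, and $H\cong G$.
\end{proof}

\begin{lemma}\label{complement}
In the situation of Proposition~\ref{fitting}, we have $G=U\rtimes K_0$ for a
subgroup $K_0$ with $N\cap K_0=N_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{gamma}, there is a $G$-invariant bicharacter $\gamma$ on $U_0$
with $\Alt\gamma=\Alt\psi$ on $U_0$. Let $\Sigma$ be the set of families
$v=(v_x)_{x\in U_0}$ in $k_\psi[K]$ such that
\[
v_x\in k^\times u_x\qquad\text{and}\qquad v_xv_y=\gamma(x,y)v_{xy}.
\]
This set is nonempty because $\gamma$ and $\psi|_{U_0}$ are cohomologous. It is
a torsor under $\wh{U}_0$. Since $\gamma$ is invariant, $K$ acts on $\Sigma$ by
\[
(g\cdot v)_x=u_g\,v_{g^{-1}xg}\,u_g^{-1}.
\]

An element $g\in K$ that centralizes $U_0$ multiplies $v$ by the character
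$\Alt\psi(\cdot,g)$. By Proposition~\ref{fitting}(ii) and (iii), $U_0$ acts
simply transitively on $\Sigma$ and $N_1$ acts trivially. The stabilizer $K_0$
of a point of $\Sigma$ is therefore a complement to $U_0$ in $K$, and it
contains $N_1$.

Thus $G=UK=UK_0$, and $U\cap K_0=U_0\cap K_0$ is trivial. Finally
$N\cap K_0=N_1(U\cap K_0)=N_1$.
\end{proof}

\subsection{The ordered product}

\begin{theorem}\label{three}
Let $\alpha:\Z(G')\to\Z(G)$ be a braided equivalence, and write
$\alpha(\Rep(G'))=\L(N,B)$. Then there is a decomposition $G=U\rtimes K_0$ with
the following properties.
\begin{enumerate}
\item[(i)] $U\subseteq N$, and $B$ is nondegenerate on $N\cap K_0$.
\item[(ii)] $\alpha=r_{U,K_0}\circ b_\phi\circ e$ for a $2$-cocycle $\phi$ on
$\wh U\rtimes K_0$ and an equivalence $e$ of type E.
\item[(iii)] $G'\cong\wh U\rtimes K_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\alpha(A_{G'})\cong A(K,\psi)$. This algebra is transversal to
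$\L(N,B)$. Proposition~\ref{fitting} and Lemma~\ref{complement} provide $U$ and
$K_0$ satisfying (i). Put $\wh G=\wh U\rtimes K_0$ and $r=r_{U,K_0}$.

We have $G=UK$, and $\Alt\psi$ is nondegenerate on $U\cap K$. By
Lemma~\ref{ell}, $A(K,\psi)$ is transversal to $\L(U,1)=r(\Rep(\wh G))$. So
$r^{-1}\alpha(A_{G'})$ is transversal to $\Rep(\wh G)$. By
Corollary~\ref{standard}(i), it is isomorphic to $b_\phi(A_{\wh G})$ for some
$\phi$. By Lemma~\ref{typeE}, $e=b_\phi^{-1}r^{-1}\alpha$ is of type E. This
proves (ii).

In particular $G'$ is isocategorical to $\wh G$. A Sylow $2$-subgroup of $K_0$
is abelian and centralizes the $2$-part of $U$, so it also centralizes the
$2$-part of $\wh U$. Hence $\wh G$ has abelian Sylow $2$-subgroups, and (iii)
follows from Lemma~\ref{rigid}.
\end{proof}

Part (iii) is the second statement of Theorem~\ref{thm2}. If $G'=G$, choose an
isomorphism $f:G\to\wh G$. Then
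\[
\alpha=(rf_*)\circ(f_*^{-1}b_\phi f_*)\circ(f_*^{-1}e)\in\R(G)\,\B(G)\,\E(G),
\]
which proves Theorem~\ref{thm3}(ii).

\subsection{The order of the Brauer--Picard group}

Let $B$ be an invariant alternating bicharacter on an abelian normal subgroup
$N$. Call $(N,B)$ \emph{admissible} if there is a decomposition $G=U\rtimes K$
such that $U\subseteq N$, the bicharacter $B$ is nondegenerate on $N\cap K$,
and $\wh U\rtimes K\cong G$. Let $t(G)$ be the number of admissible pairs.

\begin{corollary}\label{order}
The orbit of $\Rep(G)$ under $\BrPic(G)$ consists of the subcategories
$\L(N,B)$ with $(N,B)$ admissible. Consequently,
\[
|\BrPic(G)|=|H^2(G,k^\times)|\cdot|\Out(G)|\cdot t(G).
\]
\end{corollary}
\begin{proof}
Every member of the orbit is admissible by Theorem~\ref{three}. Conversely, let
$(N,B)$ be admissible. By Lemma~\ref{ell}, $\L(N,B)$ is transversal to
$A(K,1)$. Proposition~\ref{construct} gives a group $H$ and an equivalence
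$\alpha:\Z(H)\to\Z(G)$ with $\alpha(\Rep(H))=\L(N,B)$ and
$\alpha(A_H)\cong A(K,1)$. Then $r_{U,K}^{-1}\alpha$ is of type E, so $H$ is
isocategorical to $\wh U\rtimes K\cong G$. By Lemma~\ref{rigid}, $H\cong G$, so
$\L(N,B)$ lies in the orbit.

The formula follows because the stabilizer of $\Rep(G)$ in $\BrPic(G)$ is
isomorphic to $H^2(G,k^\times)\rtimes\Out(G)$ \cite{NR}.
\end{proof}

\begin{remark}
For $G=(\mathbb Z/p\mathbb Z)^2$, all $2p+2$ pairs $(N,B)$ are admissible. The
formula gives $2p^2(p^2-1)^2$. This is the order of the split orthogonal group
$O_4^+(p)$, in agreement with \cite{ENO1}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups for which the three families do not generate}

\subsection{The action on simple quotients}

We call a fusion subcategory \emph{minimal} if it is minimal among those
different from $\Vec$.

\begin{lemma}\label{minimal}
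For any group $G$, the minimal fusion subcategories of $\Z(G)$ that are not
pointed are the categories $\Rep(G/H)$ with $G/H$ nonabelian simple. In
particular, $\BrPic(G)$ permutes these categories.
\end{lemma}
\begin{proof}
Let $\S(K,H,B)$ be minimal. If $H\neq G$, then it contains $\Rep(G/H)$ and
hence equals it, and $G/H$ is simple. If $H=G$, then $K$ is central and $G$ acts
on each fiber by scalars, so $\S(K,H,B)$ is pointed. Conversely, if $G/H$ is
simple, then $\Rep(G/H)$ is minimal, and it is pointed only if $G/H$ is
abelian.
\end{proof}

\subsection{A pair of Morita equivalent groups}

Fix $n\geq4$. Let $V=\mathbb F_2^{2n}$, let $Q=Sp_{2n}(\mathbb F_2)$, and let
$P=V\rtimes Q$. The group $Q$ is nonabelian simple, and $V$ is a faithful
simple $Q$-module. We use the following result of Etingof and Gelaki \cite{EG},
which relies on \cite{Gr}: \emph{the group $P$ is isocategorical to a nonsplit
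extension $P^\flat$ of $Q$ by $V$}.

An equivalence $\Z(P^\flat)\to\Z(P)$ of type E identifies $\Rep(P^\flat)$ with
some $\L(N,B)\subset\Z(P)$, where $B$ is nondegenerate by
Corollary~\ref{standard}(ii). Since $P^\flat\not\cong P$, the subgroup $N$ is
nontrivial, so $N=V$. The inclusion $\Rep(Q)\subset\L(V,B)$ gives a surjection
$P^\flat\to Q$. Its kernel is a normal subgroup of order $|V|$, so it is $V$.
We let $P^\flat$ act on $Q$-modules through this surjection.

The group $Q$ acts transitively on the set $\Omega=V\setminus\{0\}$, whose
cardinality is divisible by $3$. Let $W$ be the $Q$-module of functions
$\Omega\to\mathbb F_3$ modulo constants, and put
\[
G_+=W\rtimes P,\qquad G_-=\wh W\rtimes P^\flat .
\]

\begin{lemma}\label{pair}
The groups $G_+$ and $G_-$ are Morita equivalent. The group $G_-$ is perfect,
and $G_+$ is not.
\end{lemma}
\begin{proof}
The group $G_+$ is Morita equivalent to its partial dual
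$\Gamma=\wh W\rtimes P$. The subgroup $V$ is normal in $\Gamma$. By
Corollary~\ref{standard}(ii) and Proposition~\ref{construct}, the subcategory
$\L(V,B)\subset\Z(\Gamma)$ is $\Rep(\Gamma^\flat)$ for a group $\Gamma^\flat$
isocategorical to $\Gamma$.

In this subcategory, the bundles on which $\wh W$ acts trivially form
$\Rep(P^\flat)$. Those supported at the identity form $\Rep(\wh W\rtimes Q)$.
The two meet in $\Rep(Q)$. So $\Gamma^\flat$ has surjections onto $P^\flat$ and
$\wh W\rtimes Q$ that can be chosen to induce the same map to $Q$. Their kernels
have the coprime orders $|W|$ and $|V|$. Hence $\Gamma^\flat$ embeds in the
fiber product over $Q$, which is $G_-$. The orders agree, so
$\Gamma^\flat\cong G_-$.

Summation over $\Omega$ is a nonzero invariant functional on $W$, so $G_+$ is
not perfect. Suppose that the class of a function $w$ is fixed by $Q$. Then
$g\mapsto gw-w$ is a homomorphism $Q\to\mathbb F_3$. It is trivial, so $w$ is
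invariant and hence constant. Thus $W^Q=0$, and $\wh W$ has no nonzero trivial
quotient. The same holds for $V$, and $Q$ is perfect. Therefore $G_-$ is
perfect.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}

Let $G=G_1\times\dots\times G_{2m}$, where $G_i=G_+$ for $i\leq m$ and
$G_i=G_-$ for $i>m$. Let $V_i$ be the copy of $V$ in $G_i$, and let $H_i$ be the
kernel of the map $G\to G_i\to Q$. The subgroup $F=\bigcap_iH_i$ is abelian,
and $G/F=Q^{2m}$. Hence $F$ contains every abelian normal subgroup of $G$, and
the nonabelian simple quotients of $G$ are the groups $G/H_i$.

By Lemma~\ref{minimal}, $\BrPic(G)$ permutes the subcategories
$\X_i=\Rep(G/H_i)$. By Lemma~\ref{pair}, $\Z(G)$ is the Deligne product of $2m$
braided equivalent categories $\Z(G_i)$, and $\X_i\subset\Z(G_i)$. Permuting
the factors realizes every permutation of the $\X_i$. So the stabilizer of the
set $\{\X_1,\dots,\X_m\}$ has index $\binom{2m}{m}$ in $\BrPic(G)$.
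Theorem~\ref{thm4} now follows from the next proposition.

\begin{proposition}
The set $\{\X_1,\dots,\X_m\}$ is preserved by $\B(G)$, $\E(G)$, and $\R(G)$.
\end{proposition}
\begin{proof}
Elements of $\B(G)$ are the identity on $\Rep(G)$, so they fix each $\X_i$.

Next let $e\in\E(G)$ be induced by a tensor autoequivalence $\varphi$ of
$\Rep(G)$. The fusion subcategories of $\Rep(G)$ are the categories
$\Rep(G/L)$, of dimension $[G:L]$. So $\varphi$ permutes the normal subgroups of
$G$, preserving inclusions and orders. If $e(\X_i)=\X_j$, then this permutation
sends $H_i$ to $H_j$.

Let $L$ be a normal subgroup not contained in $H_i$. Then $L\cap G_i$ contains
$[L,G_i]$, so it maps onto $Q$. Hence $G_i/(L\cap G_i)$ is a quotient of the
abelian group $F\cap G_i$, and $L\supseteq[G_i,G_i]$. Thus $[G_i,G_i]$ is the
smallest normal subgroup of $G$ not contained in $H_i$. By Lemma~\ref{pair}, its
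order equals $|G_+|=|G_-|$ exactly when $i>m$. So $e$ preserves the set.

It remains to treat $\R(G)$. Call a normal subgroup of a group \emph{marked} if
it is the centralizer of an abelian normal $2$-subgroup that has a complement.
The $V_j$ are pairwise nonisomorphic simple $G$-modules with $C_G(V_j)=H_j$. So
the abelian normal $2$-subgroups of $G$ are the products of some of the $V_j$,
and $H_i$ is marked if and only if $V_i$ has a complement in $G$. For $i\leq m$
there is a complement $C_i$, obtained by replacing the factor $G_i$ with
$W\rtimes Q$. For $i>m$ there is none, since it would meet the subgroup
$P^\flat\subset G_i$ in a complement to $V$. Hence $H_i$ is marked exactly when
$i\leq m$.

Now let $G=U\rtimes K$ and $\wh G=\wh U\rtimes K$, and let $f:G\to\wh G$ be an
isomorphism. The subgroup $U$ lies in $F$, so it is the product of a normal
subgroup of odd order and some of the $V_j$. Put
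$\wh H_i=\wh U\rtimes(H_i\cap K)$. By Remark~\ref{rem:r}(i), $r_{U,K}$ sends
$\Rep(\wh G/\wh H_i)$ to $\X_i$. We claim that $\wh H_i$ is marked in $\wh G$
for $i\leq m$.

If $V_i\subseteq U$, then $V_i$ is a direct summand of the $K$-module $U$. So
$\wh V_i$ is a direct summand of $\wh U$. It has a complement in $\wh G$, and
its centralizer is $\wh H_i$.

If $V_i\not\subseteq U$, then $U\subseteq C_i$. Let $\pi:G\to K$ be the
projection. Then $\pi(V_i)\cong V_i$ is normal in $K$, with complement
$\pi(C_i)$. It acts trivially on $U$, because $F$ is abelian, and hence also on
$\wh U$. So $\pi(V_i)$ is normal in $\wh G$, with complement
$\wh U\rtimes\pi(C_i)$ and centralizer $\wh H_i$. This proves the claim.

For $i\leq m$, the subgroup $f^{-1}(\wh H_i)$ is therefore marked in $G$ and has
quotient $Q$. It equals $H_j$ for some $j\leq m$, and
$r_{U,K}f_*(\X_j)=\X_i$. So $r_{U,K}f_*$ preserves the set.
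\end{proof}

\begin{remark}
Since $kG$ is a Hopf algebra, Theorem~\ref{thm4} also answers the question of
Lentner and Priel for finite-dimensional Hopf algebras in the negative. We have
not tried to make the group $G$ small. By Theorem~\ref{thm3}(i), any such
example has to be isocategorical to a group not isomorphic to it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
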